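\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Vector Potential in an Arbitrary (Local) Account of the Aharonov-Bohm Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has often been claimed that no local account of the Aharonov-Bohm effect can do without the vector potential. Here we determine in what sense this is true for classical charged waves. We allow any variables and any constraints among them, and assume neither an action nor a gauge symmetry. We ask that the account reproduce the observed fields and intensities, that its influences travel at some finite speed, and that the electron field can be excited in any small region. We prove that a smooth vector potential can then be built from its variables, with arbitrarily short range, up to quantised Dirac strings. We give a necessary and sufficient condition for removing the strings, which holds whenever the fields can be continuously switched off. We also exhibit a relativistic account in which they cannot be removed, so the unqualified claim is false. If the speed is that of light, the account contains both the complex electron field and the phase factors of open paths as strictly local quantities, unique up to a local change of gauge.
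\end{abstract}

\maketitle

Suppose that a physics textbook reaches us from another planet. We can follow its experimental chapters, which describe light, electron waves and the shift of interference fringes by a shielded solenoid, our Aharonov-Bohm (AB) effect \cite{ES,AB}. The theoretical chapters defeat us. They attach to each point of space a symbol that might stand for a number, a matrix or something for which we have no name. We can make out only that the predictions are right and that the symbols never act at a distance. Can we be sure, before translating any further, that the vector potential is hidden somewhere in this book?

Vedral \cite{Vedral}, who introduced alien physicists into this discussion, answers that it must be. He gives a classical account of the AB effect in terms of the coupled Klein-Gordon and Maxwell fields, written in Schr\"odinger's real gauge \cite{Sch}, and asserts that every local account has to involve the potential. The reason offered is that no point-like coupling to the field strengths is known. Aharonov, Cohen and Rohrlich \cite{ACR} make the same general claim, in reply to Vaidman \cite{Vaidman}, on the strength of thought experiments, and Gao \cite{Gao} argues against gauge-invariant explanations using a time-dependent flux. The potential-free formulations of \cite{DeWitt,LHK} are indeed nonlocal. Wallace \cite{Wallace} shows that local gauge-invariant variables suffice if the electron field has no zeros, and that they can fail where it vanishes.

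None of these arguments extracts a potential from unknown variables. The closest result that does is Wald's lemma \cite{Wald}. It provides, under a topological restriction, a local potential for a form which is built smoothly from finitely many derivatives of some fields and is closed for all unconstrained values of those fields. It does not apply when the form is closed because of a constraint, as happens when the magnetic field is itself one of the variables. Here we allow arbitrary constraints, assume no smoothness in the unknown variables, and derive the potential from causality and interference. To our knowledge this has not been done before.

Let us first fix what has to be accounted for. We set the speed of light to one and absorb the charge into the potential, so that the flux quantum is $2\pi$. With $D_\mu=\partial_\mu-iA_\mu$ and $m>0$, the field equations are
\begin{equation}
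(D^\mu D_\mu+m^2+V)\psi=0\;,\qquad
\partial^\mu F_{\mu\nu}=2e^2\,\mathrm{Im}(\psi^*D_\nu\psi)+j^{\rm ext}_\nu\;.
\label{field}
\end{equation}
The smooth real functions $V$ and $j^{\rm ext}$ are the experimenter's \emph{controls}, and represent slits, mirrors and coils. Without them this is the system considered in \cite{Vedral}. Its \emph{data} at $t=0$ are smooth fields $\Phi=(A,E,u)$ on $\mathbb R^3$ obeying Gauss's law, where $A$ is the spatial potential, $E_k=F_{0k}$ and $u=(\psi,D_0\psi)$. We treat $A$ as a one-form and write $B=dA$. A gauge transformation is a smooth function $g$ with values in $U(1)$, and acts by $g\Phi=(A-ig^{-1}dg,E,gu)$.

Write $b(x,r)$ for the open ball with centre $x$ and radius $r$. The \emph{cone} over it consists of the events $(t,y)$ with $t\geq0$ and $t+|y-x|<r$. We say that two sets of data \emph{respond alike} over the ball if the following holds. Whenever one of them launches a smooth solution on $t\geq0$ with some controls, the other launches a smooth solution in the cone with the same controls, and the two have the same $F$ and $|\psi|$ there.

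An \emph{account} is a collection $\mathcal S$ of \emph{configurations} $\sigma:\mathbb R^3\to X$, where $X$ is any set, together with a rule saying which data, up to gauge, each configuration describes. We pick a representative $\Phi^\sigma=(A^\sigma,E^\sigma,u^\sigma)$ of those data in any way at all, however nonlocal. Many configurations may describe the same data, and not all data need be described. We make two assumptions.

\emph{Finite speed.} There is a number $c\geq1$ such that, whenever $\sigma=\tau$ on $b(x,cr)$, the data $\Phi^\sigma$ and $\Phi^\tau$ respond alike over $b(x,r)$.

\emph{Probes.} For every $\sigma$ and every ball $b$ there is a function $\kappa:b\to X$ with this property: in any configuration that agrees with $\sigma$ on $b$, replacing the values on $b$ by $\kappa$ gives another configuration, whose field $u$ is not identically zero in $b$. We call the replacement a \emph{probe}.

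The first assumption holds if the account predicts correctly and its influences travel no faster than $c$, since nothing in the initial configuration outside $b(x,cr)$ can then reach the cone. Hidden influences faster than light are permitted. The second says that the presence of some electron wave in a small region does not require the rest of the world to be rearranged. It concerns which initial states are allowed, and it does not demand that the probe be weak. Probes in disjoint balls can be applied in succession and in any order.

The usual account, in which $\sigma$ is $(A,E,u)$ itself, satisfies both assumptions with $c=1$. If $u$ vanishes throughout a ball, we add a bump to $\psi$ and leave $D_0\psi=0$, which respects Gauss's law. Otherwise the probe need change nothing. The real-field accounts of \cite{Vedral,Wallace}, on states where $\psi$ has no zeros, also satisfy both.

We begin by turning the first assumption, which mentions only what is observed, into a statement about phases. The argument is a two-slit experiment made exact.

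\medskip\noindent\textbf{Lemma.} \emph{Two sets of data respond alike over a ball if and only if they are gauge equivalent on it.}\medskip

\emph{Proof.} Gauge equivalent data clearly respond alike. Conversely, let $\Phi$ and $\Phi'$ respond alike. Take a smooth function $\chi$ which equals one near $0$ and vanishes on $[1,\infty)$. For small $\delta>0$ prescribe the spacetime potential
\begin{equation}
A_0=0\;,\qquad A(t)=\chi(t/\delta)\,(A+tE)\;.
\label{off}
\end{equation}
For any $V$, solve the first equation in (\ref{field}), which is now linear, with data $u$, and define $j^{\rm ext}$ by the second. This gives a smooth solution launched by $\Phi$. The corresponding primed solution has the same $F$ in the cone. Hence $dA'=dA$ on the ball, and we may fix the gauge of $\Phi'$ there so that $A'=A$. In the temporal gauge the primed solution then also has the potential (\ref{off}). Thus $\psi$ and $\psi'$ solve the same linear equation in the cone, with data $u$ and $u'$, and $|\psi|=|\psi'|$ for every $V$.

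For $t>\delta$ the potential vanishes. The free retarded Green's function $\Delta$ is real, and at proper time $\vartheta>0$ inside the future light cone it equals $-mJ_1(m\vartheta)/(4\pi\vartheta)$. Let $q_1,q_2$ be spacelike separated events of the cone with $t>\delta$. The zeros of $J_1$ are isolated, so there is an event $q$ on the axis of the cone, near its tip, which lies in the timelike future of both and has $\Delta(q-q_1)\Delta(q-q_2)\neq0$.

Put $V=s_1V_1+s_2V_2$, where $V_i$ is a small bump of unit integral at $q_i$. At $s_1=s_2=0$ we have $\partial_{s_i}\psi=-\Delta*(V_i\psi)$. The mixed derivative of $\psi$ vanishes, because the bumps are spacelike separated. As the bumps shrink, therefore,
\begin{equation}
\partial_{s_1}\partial_{s_2}|\psi(q)|^2\Big|_{s_1=s_2=0}\longrightarrow
2\Delta(q-q_1)\Delta(q-q_2)\,\mathrm{Re}\,[\psi(q_1)\psi^*(q_2)]\;.
\end{equation}
It follows that the two solutions with $V=0$ have the same $\mathrm{Re}\,[\psi(q_1)\psi^*(q_2)]$, and the same derivatives of this quantity with respect to the two times.

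Now take $q_1=(2\delta,y)$ and $q_2=(2\delta,z)$, with $y\neq z$ in the ball, and let $\delta\to0$. The potential (\ref{off}) and its spatial derivatives are locally bounded uniformly in $\delta$, and its time derivative does not enter the equation for $\psi$. The usual local energy estimates then bound the spatial derivatives of $\psi$ and $\partial_t\psi$ uniformly, and the equation bounds $\partial_t^2\psi$. So $(\psi,\partial_t\psi)$ at time $2\delta$ tends to $u$, and likewise for $\psi'$. We obtain, for all components,
\begin{equation}
\mathrm{Re}\,[u_j(y)u_k^*(z)]=\mathrm{Re}\,[u'_j(y)u_k'^*(z)]\;.
\end{equation}
We can repeat the argument after applying to both sets of data a gauge transformation with $g(y)g^*(z)=i$. This gives equality of the imaginary parts too, and the case $y=z$ follows by continuity. Hence $u'$ is $u$ times a constant phase. $\square$

In particular, $B^\sigma(x)$ and $|u^\sigma_j(x)|$ are fixed by the values of $\sigma$ arbitrarily close to $x$. More generally, we say that a quantity attached to a point, a path or a surface has \emph{range} $\varepsilon$ if it is the same for any two configurations that agree within distance $\varepsilon$ of that set. Each $B^\sigma$ has some potential, of course. The question is whether it has one of short range.

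Two further notions are needed for the answer. A \emph{patchwork} is a finite collection of oriented smooth quadrilaterals $\Sigma_i$, possibly curved or overlapping, each labelled by a configuration $\sigma_i$. Their edges are paired off, so that partners coincide with opposite orientations and carry labels which agree near the common edge. It is thus a closed surface sewn together from pieces of different states. Its \emph{flux} is $\sum_i\int_{\Sigma_i}B^{\sigma_i}$. This may be nonzero even though no single configuration contains a monopole.

We say that an account \emph{can be switched off} if there are maps $R_s:\mathcal S\to\mathcal S$, $0\leq s\leq1$, with three properties. The map $R_1$ is the identity; $R_s\sigma=R_s\tau$ on any open set where $\sigma=\tau$; and $B^{R_s\sigma}(x)$ is continuous in $(s,x)$ and vanishes at $s=0$. In the usual account we can take $R_s(A,E,u)=(s^2A,s^2E,su)$.

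\medskip\noindent\textbf{Theorem 1.} \emph{Consider any account with finite speed and probes.}

\emph{(a) For every $\varepsilon>0$ there are a cubic lattice, a smooth one-form $\mathcal A[\sigma]$ of range $\varepsilon$, and integers $n_p[\sigma]$ of range $\varepsilon$ attached to the plaquettes $p$, such that for all $\sigma$}
\begin{equation}
B^\sigma=d\mathcal A[\sigma]+2\pi\sum_p n_p[\sigma]\,w_p\;.
\label{main}
\end{equation}
\emph{Here $w_p$ is a fixed smooth two-form, supported in the two cubes adjoining $p$, with unit flux through $p$ and none through the other plaquettes.}

\emph{(b) One can take all $n_p=0$, for every $\varepsilon$, if and only if every patchwork has zero flux.}

\emph{(c) This is so whenever the account can be switched off.}\medskip

The last term of (\ref{main}) is closed, so it consists of unbroken tubes carrying whole flux quanta. These are smoothed Dirac strings \cite{Dirac}. They do not affect the AB phase factor of a lattice loop, which is exactly $\exp(i\oint\mathcal A[\sigma])$.

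\emph{Proof.} The idea is to use probes as phase references, as charged systems are used in \cite{AS}, and to select them by a local rule. Take the lattice spacing $h=\varepsilon/(6c)$. For each vertex $v$ let $b_v$ be the ball of radius $h/4$ about $v+(h/2,h/2,h/2)$. These balls stay clear of one another and of all plaquettes. For each $v$, and each possible restriction of a configuration to $b_v$, choose once and for all a probe in $b_v$. Choose also a point $z_v\in b_v$ and a component of $u$ which is nonzero at $z_v$ after the probe. By the Lemma it is nonzero whatever the configuration outside $b_v$.

Let $\ell$ be a positively oriented link from $v$ to $v'$. Apply to $\sigma$ the chosen probes in any finite family of these balls which includes all those meeting $b(v,3ch)$, and call the result $\tilde\sigma$. Let $\xi_v$ be the selected component of $u^{\tilde\sigma}(z_v)$ divided by its modulus. With $\Gamma$ the polygon $z_v\to v\to v'\to z_{v'}$, define
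\begin{equation}
W_\ell[\sigma]=\xi_{v'}^*\,\exp\Big(i\int_\Gamma A^{\tilde\sigma}\Big)\,\xi_v\;.
\label{link}
\end{equation}
This is gauge invariant, and $\Gamma$ lies in $b(v,3h)$. By the Lemma it is fixed by $\tilde\sigma$ on $b(v,3ch)$. It is therefore independent of the family used, and is fixed by the \emph{unprobed} configuration $\sigma$ on $b(v,4ch)$.

For the four links of a plaquette we may use a single $\tilde\sigma$. In the oriented product the factors $\xi$ and the segments $z_v\to v$ cancel. Since $\tilde\sigma=\sigma$ near the plaquette, Stokes' theorem gives
\begin{equation}
\prod_{\ell\in\partial p}W_\ell[\sigma]^{\pm1}=\exp\Big(i\int_pB^\sigma\Big)\;.
\label{plaq}
\end{equation}

To return to the continuum we use a smooth version of Whitney's interpolation \cite{Whitney}. In one dimension take a bump $\eta$ of unit integral supported in $(0,h)$, and set
\begin{equation}
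P(f\,dx)=\sum_k\eta(x-kh)\,dx\int_{kh}^{(k+1)h}\!f\;,\qquad
H(f\,dx)=\int_0^x(1-P)(f\,dx)\;.
\end{equation}
On functions set $Hf=0$ and $Pf=f-H\,df$. The form $(1-P)(f\,dx)$ integrates to zero over each lattice interval. Hence both operators act within each interval separately, and $Pf$ depends only on the lattice values of $f$. Also $dP=Pd$ and $dH+Hd=1-P$.

In three dimensions apply these operators along each axis, with the usual signs for forms, and put $P=P_1P_2P_3$ and $H=H_1+P_1H_2+P_1P_2H_3$. The same two identities hold, and the operators act within each closed cube. On one-forms $P\omega=\sum_\ell w_\ell\int_\ell\omega$, and on two-forms $P\omega=\sum_pw_p\int_p\omega$. This defines the smooth forms $w_\ell$ and $w_p$, and the latter have the stated properties. Since $dB^\sigma=0$, for any real numbers $a_\ell$ we get
\begin{equation}
\mathcal A=HB^\sigma+\sum_\ell a_\ell w_\ell
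\quad\Longrightarrow\quad
B^\sigma-d\mathcal A=\sum_pw_p\Big(\int_pB^\sigma-\sum_{\ell\in\partial p}\pm a_\ell\Big)\;.
\label{interp}
\end{equation}
Take $a_\ell=\arg W_\ell[\sigma]\in(-\pi,\pi]$. By (\ref{plaq}) the bracket is $2\pi$ times an integer, a splitting familiar from lattice gauge theory \cite{DT,Luscher}. The range is at most $4ch+\sqrt3h<\varepsilon$. This proves (a).

For (b), suppose first that there are potentials without strings of every range. In a given patchwork the labels agree within some distance $\varepsilon>0$ of the paired edges. We apply Stokes' theorem to each piece, using a potential of that range. The edge integrals cancel, so the flux is zero.

For the converse, let $\mathcal C$ be the free abelian group generated by the pairs $(\ell,\sigma|_{b(v,4ch)})$, where $v$ is the start of $\ell$. To each plaquette and configuration assign the signed sum $\partial(p,\sigma)\in\mathcal C$ of its four labelled links. In any relation
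\begin{equation}
\sum_i\pm\,\partial(p_i,\sigma_i)=0
\label{rel}
\end{equation}
the generators cancel in pairs, so the labelled plaquettes form a patchwork. If all such patchworks have zero flux, then $\partial(p,\sigma)\mapsto\int_pB^\sigma$ defines a homomorphism from a subgroup of $\mathcal C$ to $\mathbb R$. It extends to all of $\mathcal C$, because $\mathbb R$ is a divisible group. Its values on the generators are numbers $a_\ell[\sigma]$, fixed by $\sigma$ on $b(v,4ch)$, for which every bracket in (\ref{interp}) vanishes.

For (c) it is thus enough to show that each relation (\ref{rel}) has zero flux. The factors (\ref{link}) define a homomorphism $\mathcal C\to U(1)$, so by (\ref{plaq}) that flux lies in $2\pi\mathbb Z$. The relation remains valid when each $\sigma_i$ is replaced by $R_s\sigma_i$. Its flux is then a continuous function of $s$ with values in $2\pi\mathbb Z$, and it vanishes at $s=0$. Hence it vanishes at $s=1$. $\square$

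Two consequences can be stated without mentioning any of our choices. First, the AB phase of a solenoid must be recorded in the space around it, even when no electron wave is there. Suppose that a configuration with a solenoid agreed, outside the solenoid, with a configuration having $B=0$. Applying (\ref{main}) to a large lattice loop would show that the flux is a multiple of $2\pi$.

Second, suppose that the account is homogeneous, so that a translated configuration is allowed and describes the translated data. If $\sigma$ has period $L$ along two axes, then the flux through an $L\times L$ square in their plane lies in $2\pi\mathbb Z$. To see this, take $h=L$, make the choices of probes at one vertex and translate them to all the others. Opposite links of the square then cancel in (\ref{plaq}). In particular, a nonzero uniform magnetic field can never be described by a uniform configuration. This familiar awkwardness of the vector potential is shared by every possible replacement for it.

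One might suspect that the strings in (\ref{main}) are only a defect of our method. They are not.

\medskip\noindent\textbf{Theorem 2.} \emph{There is an account with $c=1$ and probes which describes all data, whose variables obey Poincar\'e covariant wave equations, and in which no smooth one-form $\mathcal A[\sigma]$ of any finite range satisfies $d\mathcal A[\sigma]=B^\sigma$ for all $\sigma$.}\medskip

\emph{Proof.} Take two real scalars $\alpha,\beta$, a real vector $C_\mu$ and a complex scalar $\psi$, with the identifications
\begin{equation}
(\alpha,\beta,\psi)\sim(\alpha,\beta+2\pi,\psi)\sim(\alpha+2\pi,\beta,e^{i\beta}\psi)\;.
\label{ident}
\end{equation}
Impose $\Box\alpha=\Box\beta=0$ and $\partial^\mu C_\mu=0$, together with (\ref{field}) for the Clebsch-type expression
\begin{equation}
A_\mu=C_\mu+\frac{1}{2\pi}\,\alpha\,\partial_\mu\beta\;.
\label{clebsch}
\end{equation}
The identifications change $(A,\psi)$ by gauge transformations, so the equations are well defined. They are covariant, and Maxwell's equations become wave equations for $C_\mu$. Every smooth solution of (\ref{field}) is obtained, for instance by setting $\alpha=\beta=0$ and going to the Lorenz gauge.

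A configuration consists of the initial values $(\alpha,\beta,\partial_t\alpha,\partial_t\beta,C_\mu,E,u)$, subject to Gauss's law and identified according to (\ref{ident}). On a ball, or on all of space, the two angles lift to real functions, uniquely up to multiples of $2\pi$. So the configuration on a ball fixes the data there up to gauge, and $c=1$. Probes are made as in the usual account.

Given a range $L$, take a torus of revolution with radii $10L$ and $100L$, and extend its two angular coordinates to the points within $3L$ of it. Cut the torus into four pieces, on each of which either angle runs over $[0,\pi]$ or $[\pi,2\pi]$. Within $2L$ of a piece the angles have smooth real values. Multiply these by a smooth cutoff which is supported there and equals one within $L$ of the piece. Use the results as $\alpha$ and $\beta$, and set all other initial values to zero.

The four configurations so obtained agree within $L$ of the edges they share. They form a patchwork whose flux, suitably oriented, is
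\begin{equation}
\frac1{2\pi}\int d\alpha\wedge d\beta=2\pi\;.
\end{equation}
A potential of range $L$ would make this zero, by Stokes' theorem. $\square$

The expression (\ref{clebsch}) is no exception to the theorem, since it is multivalued as a function of the variables of the account. What survives in this example is the phase factor, which Wu and Yang \cite{WY} took as the proper description of electromagnetism. We now show that when influences are limited to the speed of light, the phase factor always survives with no lattice at all, and that the complex electron field comes with it. We call a quantity \emph{strictly local} if it has range $\varepsilon$ for every $\varepsilon>0$.

\medskip\noindent\textbf{Theorem 3.} \emph{An account with probes satisfies the finite speed assumption with $c=1$ if and only if there are functions $G^\sigma:\mathbb R^3\to U(1)$, not necessarily continuous, for which}
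\begin{equation}
\hat u[\sigma](x)=G^\sigma(x)\,u^\sigma(x)\;,\qquad
U_\gamma[\sigma]=G^\sigma(y)\,\exp\Big(i\int_\gamma A^\sigma\Big)\,G^\sigma(x)^{-1}
\label{pair}
\end{equation}
\emph{are strictly local, for all points $x$ and all piecewise smooth paths $\gamma$ from $x$ to $y$. The pair $(\hat u,U)$ is unique up to a further change of phase $\lambda[\sigma](x)$ which is itself strictly local.}\medskip

\emph{Proof.} Call a gauge transformation $g$ with $g\Phi^\tau=\Phi^\sigma$ on an open set a \emph{match} from $\tau$ to $\sigma$ on that set. Suppose that (\ref{pair}) is strictly local and that $\sigma=\tau$ on a ball. Then $g=G^\tau/G^\sigma$ obeys $gu^\tau=u^\sigma$ there, and $g(y)/g(x)=\exp(i\int_\gamma(A^\sigma-A^\tau))$ for all paths in the ball. So $g$ is smooth and is a match, which gives $c=1$.

Now assume $c=1$. By the Lemma, configurations that agree on a ball match on that same ball. We use two elementary facts.

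(i) Two matches on a connected open set differ by a constant factor. They coincide if $u$ is nonzero somewhere in the set.

(ii) If there is a match on each of an increasing sequence of connected open sets, there is one on their union. Indeed, if $u$ is nonzero somewhere in the union, the matches eventually extend one another by (i). Otherwise we normalise them all at one point.

By (ii), configurations that agree on an open half-space match on it.

Our first step is to show that \emph{configurations which agree outside a closed ball match outside it}. This is not automatic, since a change in the ball might alter the relative phase of two waves on opposite sides of it. Enclose the ball in a compact convex polyhedron $T$, and $T$ in a large open ball $\Omega$. The complement of $T$ is a finite union of open half-spaces $Y_i$. Each nonempty $Y_i\cap Y_j$ is connected and unbounded, so we can place mutually disjoint probes in all of these sets, outside $\Omega$.

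Apply the same probes to $\sigma$ and $\tau$, obtaining $\tilde\sigma$ and $\tilde\tau$. These match on each $Y_i$, and by (i) the matches agree on the overlaps. So $\tilde\sigma$ and $\tilde\tau$ match outside $T$. On $\Omega$, however, $\sigma$ matches $\tilde\sigma$ and $\tau$ matches $\tilde\tau$. Hence $\sigma$ and $\tau$ match on the connected set $\Omega\setminus T$. We now let $\Omega$ grow, let $T$ shrink to the ball, and use (ii).

The second step is to single out a preferred match wherever two configurations agree, even if $u$ vanishes there. Call $\sigma$ \emph{lit} if $u^\sigma$ is not identically zero, and for each lit $\sigma$ mark one point where $u^\sigma\neq0$. Let lit $\sigma$ and $\tau$ agree on a ball $O$. We consider probes $I$ whose closed balls $\bar b_I$ lie in $O$ and miss the two marked points. By the first step and (i), there is a unique match $f_I^\sigma$ from $I\sigma$ to $\sigma$ outside $\bar b_I$, and similarly $f_I^\tau$. There is also a unique match $k_I$ from $I\tau$ to $I\sigma$ on $O$. Then
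\begin{equation}
g_I=f_I^\sigma\,k_I/f_I^\tau
\label{gI}
\end{equation}
is a match from $\tau$ to $\sigma$ on $O\setminus\bar b_I$.

Let $K$ be another such probe, with $\bar b_K$ disjoint from $\bar b_I$. Let $f_K^{I\sigma}$ be the match from $KI\sigma$ to $I\sigma$ outside $\bar b_K$, and $k_{IK}$ the match from $KI\tau$ to $KI\sigma$ on $O$. Both are unique, thanks to the wave in $b_I$. For the same reason $k_I=f_K^{I\sigma}k_{IK}/f_K^{I\tau}$ on $O\setminus\bar b_K$. So in $O$, away from both probes,
\begin{equation}
g_I=\frac{f_I^\sigma f_K^{I\sigma}}{f_I^\tau f_K^{I\tau}}\;k_{IK}\;.
\end{equation}
The numerator is a match from $KI\sigma$ to $\sigma$ on the complement of the two closed balls. That set is connected and contains the marked point of $\sigma$, so the numerator is unchanged when $I$ and $K$ are exchanged. The same holds for the denominator. Thus $g_I=g_K$ where both are defined, and together they form a match on the whole of $O$.

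Any two of our probes are disjoint from some third one, so all the $g_I$ extend to the same match, which we call $g_{\sigma\tau}$. A probe inside a smaller ball shows that it is unchanged when $O$ is shrunk. It is therefore defined throughout the interior of the set where $\sigma=\tau$. If three lit configurations agree on a ball, we use in (\ref{gI}) a single probe that misses all three marked points. The matches $k_I$ compose, being unique, and the intermediate factors $f_I$ cancel. Hence, outside the probe and then by (i) on the whole ball,
\begin{equation}
g_{\rho\sigma}\,g_{\sigma\tau}=g_{\rho\tau}\;.
\label{cocycle}
\end{equation}

Equation (\ref{cocycle}) is the usual gluing condition for a line bundle, and the third step is to choose a frame in each fibre. For each $x$, divide the lit configurations into classes according to whether they agree near $x$. Choose one member $\rho$ of each class, and for $\sigma$ in that class set $G^\sigma(x)=g_{\rho\sigma}(x)$. By (\ref{cocycle}), $G^\tau=G^\sigma g_{\sigma\tau}$ on any open set where $\sigma=\tau$. Since $g_{\sigma\tau}$ is a match on that set, both quantities in (\ref{pair}) are strictly local among lit configurations.

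If $\sigma$ is not lit, set $\hat u[\sigma]=0$ and $U_\gamma[\sigma]=U_\gamma[I\sigma]$, where $I$ is any probe outside some ball containing $\gamma$. By what we have just shown, this does not depend on $I$ and preserves strict locality. Any finite set of paths lies in one ball, on which a suitable $I\sigma$ matches $\sigma$. So $U_\gamma[\sigma]\exp(-i\int_\gamma A^\sigma)$ depends only on the end points and is multiplicative. It therefore has the form $G^\sigma(y)/G^\sigma(x)$, as required.

For uniqueness, let $\lambda^\sigma G^\sigma$ be a second solution. Locality of $U$ makes $\lambda^\sigma/\lambda^\tau$ constant on each connected open set where $\sigma=\tau$. Locality of $\hat u$ makes the constant equal to one if $u$ is nonzero somewhere in that set. Let lit $\sigma,\tau$ agree on a ball about $x$, and take a probe as in the second step whose closed ball misses $x$. Then
\begin{equation}
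\lambda^\sigma(x)=\lambda^{I\sigma}(x)=\lambda^{I\tau}(x)=\lambda^\tau(x)\;,
\end{equation}
so $\lambda$ is strictly local among lit configurations. It extends to the others by using a distant probe. This extension differs from $\lambda^\sigma$ by a constant on each ball, hence by a single constant, and a constant drops out of (\ref{pair}) when $u^\sigma=0$. $\square$

We assumed causality only for balls, which enclose no hidden flux. Yet it follows that the configuration in a region of any shape, including a thin tube around the solenoid, fixes the data in that region up to gauge. Moreover, $U_\gamma$ is the product of the factors for the segments of $\gamma$, however finely we divide it, and each factor depends only on the variables along its own segment. The picture of an AB phase gathered step by step along the path, advocated in \cite{Vedral,MV}, is thus available in every such account. Theorem 2 shows that $G^\sigma$ cannot always be smooth, for then it would turn $A^\sigma$ into a strictly local potential.

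Neither assumption can be dropped. Take $\sigma=(E,B,u)$, with $u$ referred to the potential obtained by integrating $B$ along rays from the origin, in the manner of \cite{DeWitt}. This account has probes. Alternatively, take $\sigma=(E,B)$ when $u$ vanishes identically, and otherwise write the gauge class of the entire state at every point. This account has $c=1$. Both describe all data. In both, a solenoid with fractional flux and no electron wave looks like empty space from outside, so (\ref{main}) fails.

Nor does Theorem 3 hold for every finite speed. Modify the usual account by one rule: if $u$ vanishes throughout the shell $1<|y|<2$, the data described have the sign of $u$ reversed on $|y|\leq1$. On a ball that does not reach both sides of the shell, this reversal is a gauge transformation. A ball $b(x,r)$ that does reach both has $r>1/2$ and $|x|<1+r$, so $b(x,7r)$ contains the shell. The account therefore has probes and $c=7$. But a probe in the shell, away from a path $\gamma$ joining an inner wave at $x$ to an outer wave at $y$, reverses the sign of $\psi^*(y)\exp(i\int_\gamma A)\psi(x)$. This is impossible if (\ref{pair}) is strictly local.

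We close with the limits of what has been shown. The potential we construct is a function of the variables of the account, and this does not make it observable. Its construction involves arbitrary choices, in general the axiom of choice, and may depend explicitly on position. We claim no continuity in $\sigma$, having given the set $X$ no topology. Finally, the predictions to be reproduced are those of the classical equations (\ref{field}). The symbols in the alien book may well be operators, but we have not treated the predictions of a quantised electromagnetic field or of an entangled source, on which the arguments of \cite{Vaidman,MV} turn. The quantum half of the claim in \cite{Vedral} is therefore not settled here. The classical half holds under our two assumptions, provided that Dirac strings are allowed, and it is false if they are not.

\end{document}
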